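# Two tracklets determine an orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two attributables (a direction and its rate, at two epochs) determine almost every orbit uniquely, among all orbits, in any analytic gravitational field. Four directions also suffice, and three do not. In vacuum the only obstruction is the known scale ambiguity of linear dynamics. For the Kepler problem we prove more. Seen from a Keplerian ellipse or from a ground station, every orbit is determined by any arc of its apparent path. Moreover, the linkage problem has degree one: the orbit is a rational function of two attributables. If the gravitational parameter is not used, the Galois group is $S_9$, so the degree 9 of Gronchi, Baù and Marò cannot be lowered.

## 1. Introduction

A telescope measures the direction $e\in S^2$ of a body, but not its range $\rho$. A very short arc of observations, or tracklet, gives an *attributable* $\mathcal A=(e,\dot e)$. The linkage problem is to find the orbit from two attributables. Two questions underlie it. Do the data determine the orbit? If so, what is the lowest degree of an equation that gives it?

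### Previous results

For Keplerian motion, the first integrals have led to univariate equations of degree 48 [1], 20 [2] and 9 [3]. Gronchi, Baù and Marò [3] explicitly seek the lowest possible degree. Gronchi, Baù and Milani [4] proved that 9 is minimal in the ideal obtained by treating the two values of $\mu/|r|$ as free unknowns. Grassi and Gronchi [5] examined the other overdetermined subsystems of the conservation laws. They found an equation of degree 18 and proposed computing an approximate gcd of the two polynomials. These methods produce candidate orbits, to be tested numerically. The $J_2$ perturbation is treated by iteration [3].

Maruskin, Scheeres and Alfriend [6] describe linkage as the intersection of two surfaces in phase space, which may be a single point. Three directions can give several orbits, as in Charlier's theory [7]. Five lines of sight give finitely many Keplerian candidates [8].

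For linear relative dynamics the range is unobservable [9]. For two-body dynamics there are sufficient conditions for *local* observability [10], and numerical methods use the nonlinearity to recover the range [11]. Sontag [12] showed that $2n+1$ generic experiments on an analytic system with $n$ parameters distinguish whatever can be distinguished. His theorem does not say which orbits can be distinguished.

To my knowledge, none of the four theorems below was known. Throughout, light time is neglected and the force does not depend on velocity.

### Arbitrary force fields

Let the observer follow an analytic path $q(t)$ on an open interval $I$, and let the body obey $\ddot r=F(t,r)$. The relative position $x=r-q=\rho e$ satisfies
$$\ddot x=G(t,x):=F(t,q(t)+x)-\ddot q(t).$$
Assume that $G$ is real analytic on an open set $\Omega\subset I\times\mathbb R^3$ containing $I\times\{0\}$.

An *orbit* is a maximal solution. It is *visible* at $t$ if $x(t)\ne0$ and the segment $\{t\}\times[0,x(t)]$ lies in $\Omega$. Observations *determine* an orbit if no other orbit, visible at the same epochs, produces them. No bound is imposed on a competitor's range, energy or number of revolutions. "Almost every orbit" refers to Lebesgue measure on the initial states of the orbits visible at those epochs.

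Call $t$ *nondegenerate* if $x\times G(t,x)$ is not, near $x=0$, a homogeneous quadratic polynomial in $x$ (zero included).

**Theorem 1.** *Let $t_1$ be nondegenerate.*

*(a) For all but countably many $t_2$, the attributables at $t_1$ and $t_2$ determine almost every orbit.*

*(b) For almost every $(t_2,t_3,t_4)$, the directions at $t_1,\dots,t_4$ determine almost every orbit.*

In the exterior gravitational field of a bounded system of masses, **every epoch is nondegenerate**, for every observer. So Theorem 1 covers the $J_2$ problem, full geopotential models and restricted $N$-body problems. Section 2.4 proves this, and shows that the hypothesis is sharp in vacuum and that four cannot be replaced by three.

### Every Keplerian orbit

Now let $F=-\mu r/|r|^3$. Cases of practical interest, such as coplanar orbits or equal periods, form null sets. The next theorem has no exceptional orbits.

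**Theorem 2.** *Assume one of the following.*

*(i) The observer moves on a Keplerian ellipse or circle, with nonzero angular momentum.*

*(ii) The observer is a ground station, moving uniformly on a circle whose axis passes through the centre. Bodies are observed only when farther from the centre than the station.*

*Then two Keplerian motions with the same line of sight on some time interval coincide. Consequently, for almost every choice of 13 epochs, the 13 directions determine every Keplerian orbit.*

### The degree of the linkage problem

Fix $\mu>0$ and any observer positions and velocities $(q_1,w_1)$, $(q_2,w_2)$ with $q_1\times q_2\ne0$. A *Kepler pair* is a pair of states $(r_j,v_j)$, with $r_j\ne q_j$, having the same angular momentum, energy and Laplace–Lenz vector. Kepler pairs form a 7-dimensional semialgebraic set $\mathcal K$.

Section 4 expresses both states rationally in terms of the attributables and one unknown $\lambda$. It also gives explicit polynomials $P(\lambda)$ and $Q(\lambda)$, which play the roles of the polynomials of degrees 9 and 18 in [3] and [5]. Only $Q$ involves $\mu$.

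**Theorem 3.** *There is a semialgebraic set $Z\subset\mathcal K$ of dimension at most 6 with the following properties.*

*(a) A pair outside $Z$ is the only Kepler pair with its attributables.*

*(b) For such a pair, with parameter $\lambda_*$,*
$$\gcd(P,Q)=\lambda-\lambda_*.$$
*The one exception is when $q_1\times w_1=q_2\times w_2=\lambda_0\,q_1\times q_2$. Then the gcd may also contain a power of the known factor $\lambda-\lambda_0$, which corresponds to zero ranges. In all cases Euclid's algorithm recovers both states by rational operations.*

*(c) For any $t_1\neq t_2$, almost every Keplerian orbit has its pair of states at $t_1,t_2$ outside $Z$.*

**Theorem 4.** *If $q_1\times w_1\ne q_2\times w_2$, the Galois group of $P$ over the field of rational functions of the attributables is $S_9$. Any nontrivial polynomial equation for a range, with coefficients in this field and valid for every $\mu$, has degree at least 9. There is no formula in radicals that is valid for every $\mu$ and does not involve $\mu$.*

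Thus, for these observers, the lowest possible degree is nine without $\mu$ and one with it.

## 2. Proof of Theorem 1

### 2.1 Three derivatives of the line of sight

Write $\ell=\log\rho$ and $\dot e=\omega\tau$, with $\omega>0$ and $|\tau|=1$. Put $n=e\times\tau$. States with $\dot e=0$ form a null set and will be ignored.

Let $g(t,e,\ell)$ be the projection of $G(t,\rho e)/\rho$ onto $e^\perp$, and let $h=n\cdot g$. As in Laplace's method, the transverse equations of motion are
$$n\cdot\ddot e=h,\qquad \tau\cdot\ddot e=\tau\cdot g-2\omega\dot\ell. \tag{1}$$

**Lemma 5.** *At a nondegenerate epoch, $(e,\dot e,\ddot e,\dddot e)$ determines almost every orbit. The map $J$ from the state to the 2-jet $(e,\dot e,\ddot e)$ is a local diffeomorphism almost everywhere.*

*Proof.* Expand $G=\sum G_m$ into homogeneous polynomials in $x$. By hypothesis $x\times G_m\not\equiv0$ for some $m\ne1$. Hence $n\cdot G_m(e)\neq0$ for almost every frame $(e,\tau)$. Fix such a frame.

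The visible values of $\ell$ form an interval $(-\infty,\ell_{\max})$ on which $h$ is analytic. Near $-\infty$,
$$h(\ell)=\sum_m n\cdot G_m(e)\,\exp\big((m-1)\ell\big).$$
The first nonconstant term makes $h$ strictly monotone near $-\infty$. In particular $h$ is not periodic, and $h'$ has only countably many zeros. By (1), $J$ is regular wherever $h'\ne0$. This proves the second assertion.

We claim that only countably many pairs $\ell\ne\tilde\ell$ satisfy
$$h(\tilde\ell)=h(\ell),\qquad h'(\tilde\ell)=h'(\ell). \tag{2}$$
The pairs with $h'=0$ are countable. Near any other pair, the first equation defines an analytic graph $\tilde\ell=\varphi(\ell)$, and the second says $\varphi'(\ell)=1$. If the pair were not isolated, $\varphi$ would be a nontrivial translation, and analytic continuation would make $h$ periodic. This proves the claim.

Fix $\omega$, and fix an $\ell$ that occurs in no pair (2). Since $\dot\tau=-\omega e+(h/\omega)n$, differentiating the first equation in (1) gives
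$$\frac{d}{dt}(n\cdot\ddot e)=h'(\ell)\dot\ell+H(\ell), \tag{3}$$
where $H$ depends on $t,e,\tau,\omega,\ell$ but not on $\dot\ell$.

Suppose another state, with log-range $\tilde\ell$, has the same 3-jet. By (1), $\tilde\ell\ne\ell$ and $h(\tilde\ell)=h(\ell)$. So $\tilde\ell$ lies in a countable set that does not depend on $\dot\ell$. Eliminating the competitor's range rate between (1) and (3) gives
$$\big(h'(\tilde\ell)-h'(\ell)\big)\dot\ell=H(\ell)-H(\tilde\ell)-\frac{h'(\tilde\ell)}{2\omega}\,\tau\cdot\big(g(\tilde\ell)-g(\ell)\big).$$
The coefficient of $\dot\ell$ is nonzero. Hence only countably many values of $\dot\ell$ admit a competitor. The set of states with a competitor is $\sigma$-compact, so it is null by Fubini's theorem. ∎

The $G_m$ are analytic in $t$, so all epochs outside a discrete set are nondegenerate. Apply Lemma 5 at a countable dense set of such epochs. Since the flow preserves null sets, we obtain:

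> $(*)$ Almost every orbit shares its line of sight with no other orbit on any interval during which both are visible.

### 2.2 Two attributables

We use an elementary fact. If $f\not\equiv 0$ is analytic on a connected open subset of $\mathbb R^6\times\mathbb R$, then the zero set of $f(\cdot,t)$ is null for all but countably many $t$. Indeed, on each box of a countable cover, $f(\cdot,t)$ vanishes identically for only a discrete set of $t$.

Label orbits by their states $z$ at $t_1$. Let $U$ be the set of $(z,t)$ such that $z$ is visible at $t_1$, the orbit exists at $t$, and $x(t;z)\ne0$. The visible states form a connected set, each has an interval of existence, and $\{x(t;z)=0\}$ is a closed submanifold of codimension 3. So $U$ is connected.

Consider the maps between 6-manifolds
$$\Psi_t(z)=\big(\mathcal A(t_1;z),\,e(t;z)\big).$$
Rewritten with divided differences in a chart of $S^2$, they converge locally in $C^1$ to $J$ as $t\to t_1$. By Lemma 5, their Jacobian is not identically zero on $U$.

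Therefore, for all but countably many $t$, the map $\Psi_t$ is a local diffeomorphism almost everywhere. Its critical values form a null set by Sard's theorem, and so their preimage is null. For such $t$ and almost every $z$, **every** $\tilde z$ with $\Psi_t(\tilde z)=\Psi_t(z)$ is thus a regular point.

Consider all triples $(z,\tilde z,t)$ in which $z\neq\tilde z$ are regular points of $\Psi_t$, visible at $t$, with the same image. By the implicit function theorem, this set is a countable union of analytic graphs $\tilde z=\zeta(z,t)$ over boxes $B\times I'$. Differentiating $\Psi_t(\zeta(z,t))=\Psi_t(z)$ with respect to $t$ gives
$$D\Psi_t(\zeta)\,\partial_t\zeta=\big(0,\ \dot e(t;z)-\dot e(t;\zeta)\big). \tag{4}$$

If the right side vanished identically on a box, then $\partial_t\zeta=0$ there. Every $z\in B$ would share its line of sight with the single orbit $\zeta(z)$ throughout $I'$, contradicting $(*)$.

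So on each box the right side of (4) is a nonzero analytic function. After countably many further values of $t$ are excluded, it vanishes only for a null set of $z$. It must vanish whenever the attributables at $t$ agree. This proves (a).

*Stability.* The proof also shows that the two-attributable map is an immersion at almost every orbit $z$. Together with uniqueness, this implies the following. On any compact set of visible orbits containing $z$, the distance $|\tilde z-z|$ is at most a constant times the distance between the data of $\tilde z$ and $z$. A global least-squares fit over that set therefore has error $O(\varepsilon)$ when the data have error $\varepsilon$.

### 2.3 Four directions

Apply the same connectedness, divided-difference and Sard arguments to $z\mapsto(e(t_1),e(t_2),e(t_3))$. For almost every $(z,t_2,t_3)$, the image of $z$ is a regular value, so $z$ has only countably many competitors.

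By $(*)$ and analyticity, for almost every $z$, each competitor is seen in the same direction as $z$ at only countably many epochs $t_4$. Fubini's theorem gives (b). ∎

### 2.4 Sharpness

**The hypothesis.** Suppose $\operatorname{div}_xG=0$ near the observer, as for Newtonian gravity in vacuum. At a degenerate epoch $G_0=0$, and for $m\geq 2$ we have $G_m=f_m\,x$, with $f_m$ a homogeneous polynomial of degree $m-1$. Euler's identity gives
$$0=\operatorname{div}G_m=(m+2)f_m.$$
Hence an epoch is degenerate exactly when $G(t,\cdot)$ is linear near the observer.

If all epochs are degenerate, every visible arc $x(t)$ has the same line of sight as the solutions $\kappa x(t)$, $0<\kappa<1$. This is the ambiguity of [9]. Otherwise Theorem 1 applies.

On the connected exterior of a bounded system of masses, the field is analytic, nonconstant and bounded at infinity. It is not affine on any open set, so every epoch is nondegenerate.

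**Three directions.** Suppose that at $t_1$ the observer has an unobstructed view of an isolated point mass. Take a ray passing very close to the mass, with $n$ along the offset. Then $|h|$ is arbitrarily large at closest approach, and bounded at a fixed small distance before and after. So $h$ takes some regular value twice.

By (1), $J$ then has two distinct regular points with the same image. This property survives $C^1$-small perturbations. Hence, for all distinct $t_2,t_3$ close to $t_1$, a nonempty open set of orbits is not determined by the three directions.

## 3. Proof of Theorem 2

We use Ax's theorem [13]. If $y_1,\dots,y_d$ ($d\geq1$) are holomorphic on a disc and linearly independent over $\mathbb Q$ modulo constants, then
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(y_1,\dots,y_d,\exp y_1,\dots,\exp y_d)\ge d+1.$$

A Keplerian motion of zero energy is algebraic in $t$. A noncircular motion of nonzero energy has coordinates in $\mathbb C(\exp y)$, where
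$$y-\epsilon\sinh y=\nu(t-T),\qquad \nu^2=-\mu/a^3,\qquad \dot y=\nu a/|r|. \tag{5}$$
Here $a$ is the signed semimajor axis and $\epsilon>0$ is the eccentricity. The function $y$ is $i$ times the eccentric anomaly, or the hyperbolic anomaly. Rectilinear motions are included, with $\epsilon=1$.

The *distance function* $|r(t)|$ determines the energy $\mathcal E$, because $\frac{d^2}{dt^2}\frac{|r|^2}{2}=2\mathcal E+\mu/|r|$. By (5), it therefore determines the field $\mathbb C(\exp y)$.

**Lemma 6.** *Let $y_1,\dots,y_m$ belong to motions (5) with pairwise different distance functions. Let $\omega_1,\dots,\omega_p$ be real and linearly independent over $\mathbb Q$. Then $t$, the $\exp y_j$ and the $\exp(i\omega_kt)$ are algebraically independent over $\mathbb C$.*

*Proof.* From the functions $y_j$ and $i\omega_kt$, choose a maximal sublist that is linearly independent over $\mathbb Q$ modulo constants. Let $X_1,\dots,X_d$ be its exponentials. By (5), the chosen functions lie in $\mathbb C(t,X_1,\dots,X_d)$. Ax's theorem then shows that $t,X_1,\dots,X_d$ are algebraically independent. It remains to show that the sublist is the whole list.

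Otherwise some combination $\sum n_jy_j$, with integers $n_j$ not all zero, is an affine function of $t$. By (5), so is $\sum n_j\epsilon_j\sinh y_j$.

Each $\exp(\pm y_j)$ is a constant times a nonconstant monomial in the $X$'s with rational exponents. Distinct monomials are linearly independent over $\mathbb C(t)$. The terms must therefore cancel, which requires $y_k=\pm y_j+\text{const}$ for some $j\ne k$.

The two Kepler equations now give $(\nu_k\mp\nu_j)t\in\mathbb C(\exp y_j)$. Since $t$ is transcendental over this field, $\nu_k=\pm\nu_j$. By (5), $a_k=a_j$ and $|r_k|\equiv|r_j|$, a contradiction. ∎

Suppose that two different motions $r_1,r_2$ have the same line of sight from $r_0=q$ on an interval. Shrink the interval so that the three points are distinct. They are always collinear.

Divide the three motions into classes:

- circular motions, including a ground station, form one class;
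- motions of zero energy form another;
- the remaining motions are classified by their distance functions.

Take the $\omega_k$ to be a basis of the rational span of the circular frequencies. Then the coordinates in different classes are algebraic over disjoint sets of the independent variables of Lemma 6.

**Case 1: some $r_k$ is alone in its class.** The field of its coordinates is algebraically independent of the field generated by the other two motions $r_i,r_j$. Since $\mathbb C$ is algebraically closed, the two fields are linearly disjoint. The collinearity identity therefore holds for two independent times:
$$\big(r_i(t)-r_j(t)\big)\times\big(r_k(t')-r_j(t)\big)=0.$$
The line through $r_i(t)$ and $r_j(t)$ contains the whole arc of $r_k$, so it is a fixed line. It contains the observer's arc, which is impossible.

**Case 2: all three motions are in one class.** This is not the zero-energy class, because it contains the observer. The three distance functions are not all equal, because a line meets a sphere in at most two points. So all three motions are circular, and the constants $|r_j|$ are not all equal.

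*The three constants are distinct.* The motions extend to entire functions of $t$. The three points remain distinct for complex $t$, since the constants $r_j\cdot r_j$ differ. Thus
$$r_2-r_0=\kappa(r_1-r_0)$$
defines an entire function $\kappa$ omitting $0$ and $1$. By Picard's theorem, $\kappa$ is constant. In the identity $r_2-\kappa r_1=(1-\kappa)r_0$, the left side has two different positive frequencies, by Kepler's third law. The right side has only one, a contradiction.

*Exactly two constants are equal.* In (ii) this is impossible, since a ray from inside a sphere meets it once. In (i), write $r_j=z_j\exp(i\omega_jt)+\text{c.c.}$, where now $\omega_j>0$ is the frequency of $r_j$. We have $z_j\cdot z_j=0$ and $\bar z_j\times z_j\ne0$. Relabel so that $\omega_0=\omega_1\ne\omega_2$. Collinearity reads
$$r_0\times r_1+(r_1-r_0)\times r_2=0.$$
The coefficient at frequency $\omega_0+\omega_2$ gives $z_1-z_0=cz_2$, with $c\ne0$. Squaring $z_1=z_0+cz_2$ gives $z_0\cdot z_2=0$. Orthogonal isotropic vectors in $\mathbb C^3$ are parallel, so $z_0\times z_1=0$ and $r_0\times r_1$ is constant. The coefficient at frequency $\omega_2-\omega_0$ is then $\bar c\,\bar z_2\times z_2\ne0$, a contradiction.

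This proves the first assertion. The second follows by Sontag's dimension count [12]. Pairs of distinct orbits are covered by countably many 12-dimensional charts. For each pair, the directions agree at only countably many epochs, by the first assertion and analyticity. So the analytic set of all (pair, $t_1,\dots,t_{13}$) with 13 agreements has dimension at most 12. Its projection to $\mathbb R^{13}$ is null. ∎

## 4. The linkage equations

From now on $r^2$ means $r\cdot r$, also for complex vectors. The attributables are $(e_j,\eta_j)$, so that
$$r_j=q_j+\rho_je_j,\qquad v_j=w_j+\dot\rho_je_j+\rho_j\eta_j. \tag{6}$$

### 4.1 One unknown

Let $r_1\times r_2\ne0$. The two angular momenta are equal, with common value $c=\lambda\,r_1\times r_2$, exactly when
$$v_1=\lambda(r_2-r_1)+ar_1,\qquad v_2=\lambda(r_2-r_1)-br_2 \tag{7}$$
for some $a,b$. This is the classical decomposition into chordal and radial components [14, Ch. 6].

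Put $d_j=|r_j|$. Equality of the Laplace–Lenz vectors means $(v_1-v_2)\times c=\mu(r_1/d_1-r_2/d_2)$, that is,
$$\lambda(a\,r_1\cdot r_2+br_2^2)=\mu/d_1,\qquad \lambda(ar_1^2+b\,r_1\cdot r_2)=\mu/d_2. \tag{8}$$
Thus $\lambda\ne0$, and $(a,b)=(a_\mu,b_\mu)$, where
$$d_1a_\mu=d_2b_\mu=\frac{\mu}{\lambda(d_1d_2+r_1\cdot r_2)}. \tag{9}$$
The energies then agree, since $c\ne0$. So $(r_1,r_2,\lambda)$ are coordinates on this part of $\mathcal K$.

The remaining pairs, with $r_1\times r_2=0$, form a set of dimension at most 6. They consist of equal or opposite points of a conic, or of two states on a rectilinear orbit.

Define
$$D_j=q_j\times e_j,\qquad E_j=e_j\times\eta_j,\qquad \alpha_j=\eta_j\cdot D_j,\qquad \beta_j=w_j\cdot D_j,$$
$$\gamma_j=q_j\cdot(e_1\times e_2),\qquad \delta_j=e_j\cdot(q_2\times q_1).$$
Equate the velocities in (6) and (7). Scalar products with $D_j$ give a *linear* system for the ranges:
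$$\alpha_1\rho_1+\beta_1=\lambda(\gamma_1\rho_2+\delta_1),\qquad \alpha_2\rho_2+\beta_2=\lambda(\gamma_2\rho_1+\delta_2). \tag{10}$$
Hence $\Delta\rho_j=N_j$, where
$$\begin{aligned}\Delta&=\alpha_1\alpha_2-\lambda^2\gamma_1\gamma_2,\\ N_1&=\alpha_2(\lambda\delta_1-\beta_1)+\lambda\gamma_1(\lambda\delta_2-\beta_2),\\ N_2&=\alpha_1(\lambda\delta_2-\beta_2)+\lambda\gamma_2(\lambda\delta_1-\beta_1).\end{aligned}$$
Scalar products with $E_j$ give
$$a=\lambda+\frac{(w_1-\lambda r_2)\cdot E_1}{\alpha_1},\qquad b=\lambda-\frac{(w_2+\lambda r_1)\cdot E_2}{\alpha_2}. \tag{11}$$
So both states are rational in $\lambda$ and the attributables. By (8) and (9), the parameter of a Kepler pair is a common root of
$$P=\Delta^4\,(a^2r_1^2-b^2r_2^2),\qquad Q=\Delta^8\big(\lambda^2r_2^2\,(ar_1^2+b\,r_1\cdot r_2)^2-\mu^2\big). \tag{12}$$
These are polynomials in $\lambda$, because $\Delta r_j$, $\Delta a$ and $\Delta b$ are.

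For generic data, at $\lambda=\infty$ we have $\rho_1=-\delta_2/\gamma_2$ and $\rho_2=-\delta_1/\gamma_1$. There both $r_j$ are orthogonal to $D_1$ and $D_2$. Using $r_j\cdot(e_1\times e_2)=\gamma_j$ and $r_j\cdot E_j=\alpha_j$, we find
$$\frac{r_1}{\gamma_1}=\frac{r_2}{\gamma_2},\qquad \frac a\lambda=\frac{\gamma_1-\gamma_2}{\gamma_1},\qquad \frac b\lambda=-\frac{\gamma_1-\gamma_2}{\gamma_2}\qquad\text{at }\lambda=\infty. \tag{13}$$
The leading terms in (12) therefore cancel, and $\deg P\le9$, $\deg Q\le18$.

### 4.2 A plane of attributables

Let $u_j=q_j-(q_j\cdot e_j)e_j$ and $p_j=u_j/u_j^2$. Write
$$\eta_1=\alpha_1D_1/D_1^2+s_1u_1,\qquad \eta_2=\alpha_2D_2/D_2^2-s_2u_2.$$
The data now have coordinates $\theta=(e_1,e_2,\alpha_1,\alpha_2)$ and $(s_1,s_2)$. The functions $\rho_j(\lambda)$ depend only on $\theta$. By (10) and (11),
$$a=a_0+s_1\rho_1,\qquad b=b_0+s_2\rho_2, \tag{14}$$
where
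$$a_0=\lambda+(w_1-\lambda r_2)\cdot p_1,\qquad b_0=\lambda-(w_2+\lambda r_1)\cdot p_2.$$

We shall fix a real $\theta$ and let $(s_1,s_2)$ vary in $\mathbb C^2$. Almost every $\theta$ satisfies
$$\alpha_j\gamma_j\delta_j\ne0,\qquad \gamma_1\ne\gamma_2,\qquad e_1\cdot e_2\ne0,\pm1,\qquad \frac{\beta_2}{\alpha_2}+\frac{\delta_1}{\gamma_1}\ne2q_2\cdot e_2. \tag{15}$$
We assume (15), and put $R_j=\Delta^2r_j^2$.

**Lemma 7.** *For almost every $\theta$:*

*(a) $\Delta$ is coprime to $N_1N_2$.*

*(b) $R_1$ and $R_2$ have degree 4, and $R_1R_2$ has eight distinct roots. At these roots, $\lambda$, $\Delta$, $\rho_1$, $\rho_2$ and $r_1\cdot r_2$ are nonzero.*

*(c) $N_1$ and $N_2$ have no common root, except for $\lambda_0$ in the exceptional case of Theorem 3(b).*

*Proof.* (a) The quadratic $N_1$ does not depend on $\alpha_1$, while the roots of $\Delta$ move with $\alpha_1$. The argument for $N_2$ is symmetric.

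(b) As a polynomial in $\rho_1$, the function $r_1^2$ has two nonreal roots $\rho_\pm$. Put
$$r_\pm=q_1+\rho_\pm e_1,\qquad m_\pm=\gamma_2\rho_\pm+\delta_2\ne0.$$
Then $R_1=(N_1-\rho_+\Delta)(N_1-\rho_-\Delta)$. The factors have leading coefficients $\gamma_1m_\pm$, and $\alpha_1$ occurs only in their constant terms, with nonzero coefficient. So for all but finitely many $\alpha_1$ their roots are simple. By (a), the factors are coprime to each other and to $\Delta$.

At a root we have $\rho_1=\rho_\pm$. By (10), $\xi=\rho_2$ satisfies
$$\lambda=\frac{\alpha_2\xi+\beta_2}{m_\pm},\qquad(\alpha_2\xi+\beta_2)(\gamma_1\xi+\delta_1)=m_\pm(\alpha_1\rho_\pm+\beta_1). \tag{16}$$
Each of $\lambda$, $\rho_2$, $r_2^2$ and $r_\pm\cdot r_2$ is a nonzero polynomial in $\xi$ that does not involve $\alpha_1$. For the last one this uses $e_1\cdot e_2\ne0$. Each $\xi$ corresponds to a single $\alpha_1$, so only finitely many $\alpha_1$ must be excluded. The argument for $R_2$ is symmetric.

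(c) At a common root $\rho_1=\rho_2=0$, so $\lambda=\beta_1/\delta_1=\beta_2/\delta_2$. Now
$$\frac{\beta_j}{\delta_j}=\frac{e_j\cdot(q_j\times w_j)}{e_j\cdot(q_1\times q_2)}.$$
These are functions of the independent variables $e_1$ and $e_2$. They differ almost everywhere unless both equal the same constant $\lambda_0$. ∎

## 5. Proof of Theorem 3

Let $C$ be the compact Riemann surface with function field $\mathbb C(\lambda,d_1,d_2)$, where $d_j^2=r_j^2$. By Lemma 7, it is a connected four-sheeted cover of the $\lambda$-sphere, branched only over $R_1R_2=0$.

By (9) and (14), the data of Kepler pairs with the given $\theta$ lie on the image of
$$\psi=(\sigma_1,\sigma_2):C\to\mathbb P^1\times\mathbb P^1,\qquad \sigma_1=\frac{a_\mu-a_0}{\rho_1},\quad \sigma_2=\frac{b_\mu-b_0}{\rho_2}.$$

**Lemma 8.** *For almost every $\theta$, the map $\psi$ is birational onto its image, and the image is not a line.*

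*Proof.* At each of the eight points with $d_1=0$, the function $d_1$ is a local coordinate. By Lemma 7(b), $\sigma_1$ has a simple pole there and $\sigma_2$ is finite.

We show that each of these points is the only point in its fibre. Since $\psi$ is unramified there, it then has degree one. Its image also has several points with $\sigma_1=\infty$, so it is not a line.

*Step 1: if $\sigma_1$ is infinite and $\sigma_2$ is finite, then $d_1\rho_1=0$.* By (9),
$$d_1\rho_1\sigma_1-d_2\rho_2\sigma_2=d_2b_0-d_1a_0. \tag{17}$$
This proves the claim where $\lambda$ is finite and $\Delta\ne0$.

Where $\Delta=0$, both ranges have simple poles and $a_0$ has at most a simple pole. Also $a_\mu$ vanishes, because $e_1\cdot e_2\neq\pm1$. So $\sigma_1$ is finite.

At $\lambda=\infty$, the $d_j$ and $\rho_j$ are finite and nonzero, and (13) gives $d_2/d_1=\pm\gamma_2/\gamma_1$. With the plus sign, $b_\mu$ vanishes and $b_0$ has a pole, so $\sigma_2$ is infinite. With the minus sign, the right side of (17) is finite by (13), so $\sigma_1$ and $\sigma_2$ are finite or infinite together.

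*Step 2: the eight values of $\sigma_2$ at $d_1=0$ are distinct.* Fix $e_1,e_2,\alpha_2$ and vary $\alpha_1$. With $\xi$ and $\lambda$ as in (16), the values are
$$\frac1\xi\left(\frac{\mu}{\lambda d_2\,(r_\pm\cdot r_2)}+\lambda(r_\pm\cdot p_2-1)+w_2\cdot p_2\right)=U_\pm(\xi)+V_\pm(\xi)\,d_2. \tag{18}$$
Here $U_\pm$ and $V_\pm\not\equiv0$ are rational functions that do not involve $\alpha_1$, and
$$d_2^2=\xi^2+2(q_2\cdot e_2)\xi+q_2^2$$
has two distinct roots. The eight values are algebraic functions of $\alpha_1$. It suffices to show that no two of them agree identically. There are three cases.

- *The same $\rho_\pm$ and $\xi$, with opposite $d_2$.* The values differ because $V_\pm\not\equiv0$.

- *The same $\rho_\pm$, with the two different roots $\xi$ of (16).* These roots have the constant sum $\Sigma=-\beta_2/\alpha_2-\delta_1/\gamma_1$. An identity between the values would force $\xi\mapsto\Sigma-\xi$ to preserve the two branch points of (18). Then $\Sigma=-2q_2\cdot e_2$, contrary to (15).

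- *One point with $\rho_+$ and one with $\rho_-$.* As $\alpha_1\to\infty$ we have $\xi\to\infty$, and (18) tends to
$$\frac{\alpha_2(r_\pm\cdot p_2-1)}{m_\pm}=-\alpha_2\frac{(r_\pm-q_2)\cdot p_2}{(r_\pm-q_2)\cdot D_2}.$$
The vectors $p_2,D_2$ form a basis of $e_2^\perp$. The vectors $r_+-q_2$, $r_--q_2$, $e_2$ are independent, because $\gamma_1\ne\gamma_2$. Hence the two limits differ.

*Step 3: these values are not taken at points with $\rho_1=0$.* At such a point $N_1(\lambda)=0$ and $\rho_2=(\lambda\delta_2-\beta_2)/\alpha_2$. So $\lambda,d_1,d_2$ do not depend on $\alpha_1$, and $d_1d_2\ne0$ by Lemma 7(b).

The Laurent coefficients of $\sigma_2$ at this point, in the coordinate $\lambda$, are therefore rational in $\alpha_1$. Apart from finitely many $\alpha_1$, the value of $\sigma_2$ is thus either infinite or given by a rational function of $\alpha_1$. By (16), $\alpha_1$ is a polynomial in $\xi$, whereas (18) is not rational in $\xi$. So the two values agree for only finitely many $\alpha_1$. ∎

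### The common roots

Fix $\theta$ as in Lemmas 7 and 8. Take $p\in C$ and let $(s_1,s_2)=\psi(p)$. By excluding finitely many $p$, we may assume that:

- $\psi(p)$ is finite, and $\lambda,\Delta,\rho_j,d_j$ are finite and nonzero at $p$;
- $\psi$ is an immersion at $p$, and $p$ is alone in its fibre;
- $\psi(p)$ avoids any prescribed finite family of lines.

Let $\lambda'$ be a common root of $P$ and $Q$ for these data.

Suppose first that $\Delta(\lambda')=0$. Put $A_0=\Delta a_0$ and $B_0=\Delta b_0$. Then $P(\lambda')=0$ reads
$$N_1^2(A_0+s_1N_1)^2=N_2^2(B_0+s_2N_2)^2,$$
with $N_1N_2\ne0$. This confines $(s_1,s_2)$ to finitely many lines, which we avoid.

So $\Delta(\lambda')\ne0$. Put $W=ar_1^2+b\,r_1\cdot r_2$, evaluated at $\lambda'$. From $Q=0$ we get $\lambda'r_2^2W\ne0$. Also $ar_1^2\ne0$, since otherwise $P=0$ would give $b=0$ and $W=0$. Set
$$d_2=\frac{\mu}{\lambda'W},\qquad d_1=\frac{bd_2}{a}.$$
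Then $d_j^2=r_j^2$ and $\mu=\lambda'ad_1(d_1d_2+r_1\cdot r_2)$. We have found a point $p'\in C$ over $\lambda'$ at which $a=a_\mu$ and $b=b_\mu$. There are three possibilities.

- If $\rho_1\rho_2\ne0$ at $p'$, then $\psi(p')=\psi(p)$, so $p'=p$.
- If exactly one range vanishes, then $p'$ lies in a finite set, and (14) fixes one of the $s_j$. This again gives finitely many lines, which we avoid.
- If both vanish, then $\lambda'=\lambda_0$ by Lemma 7(c).

It remains to check that $\lambda(p)$ is a simple root of the gcd. By (8), (12) and (14),
$$\det\frac{\partial(P,Q)}{\partial(s_1,s_2)}=4\mu^2\Delta^{12}\rho_1\rho_2d_1d_2\ne0\quad\text{at }p.$$
Differentiate the identities $P(\lambda;\psi)=Q(\lambda;\psi)=0$ along $C$. Since $d\psi/d\lambda\ne0$, the derivatives $\partial_\lambda P$ and $\partial_\lambda Q$ do not both vanish.

### Conclusion

On a subset of full measure, $\mathcal K$ has coordinates $(e_1,e_2,\rho_1,\rho_2,\lambda)$. By (10), passing from $(\rho_1,\rho_2)$ to $(\alpha_1,\alpha_2)$ has Jacobian $\Delta/(\rho_1\rho_2)$. This is nonzero almost everywhere. Indeed, $\Delta\rho_1\rho_2$ is a polynomial in the ranges with constant term $(\lambda\delta_1-\beta_1)(\lambda\delta_2-\beta_2)$.

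The exclusions made above are thus null in $\mathcal K$. The set where (b) fails, or where $\Delta$ and $N_1$ have a common root, is semialgebraic and null. So it has dimension at most 6. This proves (b).

Consider a pair outside this set, and a competitor with $r_1\times r_2\neq0$. The competitor satisfies $\Delta\rho_1=N_1$, so $\Delta\ne0$ at its parameter. That parameter is a common root of $P$ and $Q$ with nonzero ranges. Hence it equals $\lambda_*$, and the two pairs coincide.

In particular the data map is injective on the good pairs. Competitors with $r_1\times r_2=0$ form a set of dimension at most 6. So they affect only a set of good pairs of dimension at most 6, which we add to $Z$. This proves (a).

For (c), let $\Phi$ be the Kepler flow over the time $t_2-t_1$, on the connected open set of states with nonzero angular momentum. Suppose its graph meets $Z$ over a set of positive measure. By analyticity the whole graph lies in the Zariski closure of $Z$, which has dimension at most 6.

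The components of $\Phi$ are then analytic and algebraic, hence semialgebraic [15, §8.1]. But the fixed points of $\Phi$ are the states of period $|t_2-t_1|/n$, for $n=1,2,\dots$. Their energies form an infinite discrete set, which is not semialgebraic. This contradiction proves (c). ∎

### The linear equation

Suppose $q_1\times w_1\ne q_2\times w_2$. Near $\lambda=\infty$, choose the branch of $k=d_2/d_1$ with limit $\gamma_2/\gamma_1$, and write
$$P=\Delta^4r_1^2(a-kb)(a+kb).$$
By (13) and (14), $a-kb$ has a simple pole, and $a+kb$ tends to a nonconstant affine function of $(s_1,s_2)$. So $\deg P=9$ off a line. By Lemma 8, we may enlarge $Z$ so that $\deg P=9$ outside it.

Let $S_1\lambda+S_0$ be the first subresultant of $P$ and $Q$, taken with formal degrees 9 and 18. Its coefficients are minors of their Sylvester matrix. Since the gcd has degree one, $S_1\ne0$ outside $Z$, and
$$\boxed{\lambda_*=-S_0/S_1.}$$
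Together with (7), (10) and (11), this is a closed rational formula for the orbit. It does not use the elapsed time.

The formula is smooth near these data, so data errors of size $\varepsilon$ give orbit errors $O(\varepsilon)$. I make no claim about the size of the constant in practice.

## 6. Proof of Theorem 4

We use Harris's uniform position theorem [16, Ch. III, §1]. For an irreducible complex plane curve of degree $d$, the monodromy group of its intersection with a general line is $S_d$.

Fix $\theta$ as in Lemma 7. By hypothesis, $N_1$ and $N_2$ are coprime. Let $\Gamma$ be the compact Riemann surface of $k^2=R_2/R_1$. Let $\infty_\pm$ be its points over $\lambda=\infty$, where $k=\pm\gamma_2/\gamma_1$. Define
$$\phi=[\rho_1:-k\rho_2:a_0-kb_0]:\Gamma\to\mathbb P^2.$$
By (14), a general line pulls back to the zeros of
$$a-kb=s_1\rho_1-s_2k\rho_2+(a_0-kb_0).$$

For general $(s_1,s_2)$ this function has exactly nine poles, all simple:

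- the four points with $R_1=0$, where $k\rho_2$ has a pole;
- the four points with $\Delta=0$, where $\rho_1$ has a pole;
- the point $\infty_+$, where $a_0-kb_0$ has a pole by (13).

At $\infty_-$ the pole cancels, again by (13). The functions $\rho_1$ and $k\rho_2$ have no common zero, by Lemma 7. So there are no base points, and a line pulls back to a divisor of degree 9.

The same list shows that $\infty_+$ is the only preimage of $[0:0:1]$. There $\rho_1/(a_0-kb_0)$ is a local coordinate. Hence $\phi$ is birational onto an irreducible plane curve of degree 9.

For general $(s_1,s_2)$, the nine zeros of $a-kb$ have distinct values of $\lambda$. Indeed, two zeros $(\lambda,\pm k)$ would give $a=b=0$, which puts $(s_1,s_2)$ on the curve $\lambda\mapsto(-a_0/\rho_1,-b_0/\rho_2)$. These nine values are therefore the roots of $P$.

By Harris's theorem, loops in the plane $(s_1,s_2)$ already induce every permutation of the roots. So the Galois group over the full field of the attributables is $S_9$.

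Since $S_8$ is a maximal subgroup of $S_9$, the field generated by one root has no proper intermediate subfield. Each range $\rho_j(\lambda)$ is a rational function of degree 2, so it cannot take the same value at all nine roots. Thus each range generates this field. Its minimal polynomial has degree 9 and Galois group $S_9$.

Finally, as $\mu$ varies, the Kepler pairs form an 8-dimensional family. Its map to the 8-dimensional space of attributables is generically finite-to-one, because $P(\lambda)=0$. So its image contains an open set.

An equation for a range that is valid for every $\mu$ shares a root with the minimal polynomial throughout this open set. Their resultant vanishes identically, so the minimal polynomial divides the equation, whose degree is therefore at least 9. Since $S_9$ is not solvable, there is no formula in radicals. ∎
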